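\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\hF}{\widehat F}
\newcommand{\hf}{\widehat f}
\newcommand{\hV}{\widehat V}
\newcommand{\hlam}{\widehat\lambda}
\newcommand{\hLam}{\widehat\Lambda}
\newcommand{\hSig}{\widehat\Sigma}
\newcommand{\SU}{\mathcal S_U}
\newcommand{\SL}{\mathcal S_L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\var}{\mathrm{var}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{assum}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{exm}{Example}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{A Short Proof of the Limit Theory for\\ Efficient Weighted Principal Components}
\author{Claude}
\date{Autonomous unpublished manuscript}
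\maketitle

\begin{abstract}
Bai and Liao (2013) derived the limiting distributions of principal components weighted by the inverse of a thresholded covariance estimator, allowing the dimension to exceed the sample size. The central difficulty is the ``weighted convergence'' of the estimated weight matrix. We give a short, self-contained proof of their theorem. For serially independent data, weighted convergence follows from operator norm convergence by averaging over time. For mixing data, it follows from one elementary moment inequality. The high-level conditions that the original theorem imposes for this step turn out to be unnecessary. We also make explicit three conditions that the original statement leaves implicit or loosely worded, and show by examples that none can be omitted.
\end{abstract}

\section{Introduction}

Large sparse covariance matrices can be estimated accurately in the operator norm by thresholding; see Bickel and Levina (2008) and, for factor models, Fan et al.\ (2013). When such an estimate is used as a weight matrix, one must also know whether its error affects the limiting distribution of the final estimator. Bai and Liao (2013), henceforth BL, addressed this question for weighted principal components (WPC). This paper gives a simpler proof of their main result on efficient WPC, namely their Theorem 4.1 together with the weighted convergence in their Proposition 4.1.

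\subsection{Approximate factor model}

We observe $N$-dimensional vectors
\begin{equation}\label{model}
Y_t=\Lambda f_t+u_t,\qquad t\le T,
\end{equation}
with loadings $\Lambda=(\lambda_1,\dots,\lambda_N)'$, a known number $r$ of factors $f_t$, and errors $u_t$ with covariance $\Sigma$. In matrix form, $Y=\Lambda F'+U$. The efficient WPC estimator extracts the leading eigenvectors of $Y'\hSig^{-1}Y$, where $\hSig$ is a thresholded residual covariance. The theorem says that the resulting factors, loadings and common components have the same normal limits as if $\Sigma$ were known, even when $N/T\to\infty$.

\subsection{Summary of contributions}

The route described by BL has three parts: a limit theory for general weights, the convergence rates of Fan et al.\ (2013), and an analysis of the weighted error. The last part rests on four high-level conditions (their Assumption 4.2), which they verify under serial independence.\footnote{BL defer their proofs to a supplement that we have not seen. Our comparisons are with the hypotheses and the argument described in their paper.} We simplify this route in three ways.

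First, for independent data, weighted convergence needs no analysis of the covariance estimator beyond its operator norm rate. The whole argument is display \eqref{average} and a symmetry.

Second, under serial dependence, a single inequality (Lemma \ref{three}) replaces the high-level conditions. It also replaces BL's Assumption 3.4(i).

Third, one spectral lemma (Lemma \ref{spectral}) handles both the preliminary and the weighted principal components. Its crude norm bounds suffice for the first step, so no expansion of the individual residuals is needed. We quote no result on factor models or covariance estimation. Apart from textbook facts, we use only three standard results on mixing sequences, stated in Appendix A.

Several ingredients come from earlier work. The eigenvector identity and the rotation matrix go back to Stock and Watson (2002) and Bai (2003). Bai and Ng (2020) simplified the unweighted theory by using matrix norms, and Lemmas \ref{moments} and \ref{spectral} adapt their approach. They do not treat an estimated weight. Weighting was studied by Breitung and Tenhofen (2011) and Choi (2012). The division of $\Sigma$ into large and small entries is from Bai and Liao (2012) and BL, and our bound on the thresholding error is the argument of Bickel and Levina (2008). Liao (2016) states sharper entrywise rates for the residual covariance with independent data. Splitting a moment at the largest gap between dates is a classical device; see Doukhan and Louhichi (1999). BL also study panel regressions, developed further in Bai and Liao (2017). We do not treat that model.

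Section 2 explains the idea. Section 3 gives expansions for a general weight, and Section 4 states the main theorem. Section 5 contains the examples, and Section 6 concludes. The proofs are in the appendices.

We write $\|A\|$, $\|A\|_F$ and $\|A\|_1$ for the operator norm, the Frobenius norm and the largest absolute row sum, $|x|_p=(E|x|^p)^{1/p}$, and $\iota_j$ for the $j$th coordinate vector. Orders of matrices refer to $\|\cdot\|$. The letter $c$ denotes positive constants that may change from line to line, and ``w.p.a.1'' means with probability approaching one as $N,T\to\infty$.

\section{The Effect of an Estimated Weight}\label{idea}

Let $\Delta=\hSig^{-1}-\Sigma^{-1}$. The estimated weight is harmless if
\begin{equation}\label{weighted}
N^{-1/2}\Lambda'\Delta u_t=o_p(1).
\end{equation}
As BL point out, the direct bound $O_p(\sqrt N\|\Delta\|)$ does not tend to zero. But this bound treats $u_t$ as if it lay in the worst direction for $\Delta$, and the $T$ vectors $u_1,\dots,u_T$ cannot all do so. Their assumptions give $\|\Delta\|=o_p(N^{-1/4})$ and $\|U\|^2=O_p(T\sqrt N)$, and hence
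\begin{equation}\label{average}
\frac1T\sum_{s=1}^T\big\|N^{-1/2}\Lambda'\Delta u_s\big\|^2
\le\frac{\|\Lambda\|_F^2}{N}\,\|\Delta\|^2\,\frac{\|U\|^2}{T}=o_p(1).
\end{equation}
For independent data the $T$ summands have the same distribution, because $\hSig$ does not depend on the order of the observations. So \eqref{weighted} holds at every date.

Under serial dependence this symmetry is lost. We then linearize $\Delta$, and the leading term takes the form $T^{-1}\sum_sx_s'\Sigma^{-1}u_t$ for a centered series $x_s$. Its second moment involves only three dates at a time, and mixing bounds it directly.

\section{Approximate Factor Models with a General Weight}

\subsection{Weighted principal components}\label{wpc}

Let $W_T$ be a symmetric positive definite $N\times N$ matrix, possibly random. Let $\hV$ be the diagonal matrix of the $r$ largest eigenvalues of $Y'W_TY/(NT)$, in decreasing order. Let $\hF=(\hf_1,\dots,\hf_T)'$ contain the corresponding eigenvectors, scaled so that $\hF'\hF/T=I_r$. Define
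\[
\hLam=(\hlam_1,\dots,\hlam_N)'=Y\hF/T,\qquad K=\hF'F/T,\qquad H=\hV^{-1}K\Lambda'W_T\Lambda/N .
\]
The matrix $H$ is the rotation used by BL.

\subsection{General conditions}

Let $\alpha(k)$ be the strong mixing coefficients of $\{(f_t,u_t)\}$, with $\alpha(0)=1$. Put $\Sigma_f=Ef_tf_t'$, which is $\cov(f_t)$ for centered factors. The constants below and the law of $f_t$ do not depend on $N$ or $T$. In limit statements about a given unit $j$, neither do $\lambda_j$ and the law of $\{(f_t,u_{jt})\}_t$.

\begin{assum}\label{data}
(i) $\{(f_t,u_t)\}$ is strictly stationary, $Eu_t=0$ and $Eu_tf_t'=0$.\\
(ii) The eigenvalues of $\Sigma$, $\Sigma_f$ and $\Lambda'\Lambda/N$ are bounded away from zero and infinity, and $\max_j\|\lambda_j\|=O(1)$.\\
(iii) For some $c_1,\gamma_1>0$, every entry $x$ of $(f_t,u_t)$ satisfies $P(|x|>y)\le2\exp(-c_1y^{\gamma_1})$ for all $y>0$.\\
(iv) For some $c_2,\gamma_2>0$, $\alpha(k)\le\exp(-c_2k^{\gamma_2})$.
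\end{assum}

The next two conditions concern a deterministic symmetric matrix $W$, the target of $W_T$. Write
\[
\psi_t=N^{-1/2}\Lambda'Wu_t,\qquad \eta_j=T^{-1/2}\sum_{s=1}^Tf_su_{js}.
\]

\begin{assum}\label{weight}
$\|W\|_1=O(1)$, and the eigenvalues of $W$ exceed a positive constant. Moreover, $E\|\psi_t\|^4=O(1)$ and $\max_{s,t}\var(u_s'Wu_t)=O(N)$.
\end{assum}

\begin{assum}\label{limit}
(i) $\Lambda'W\Lambda/N\to\Sigma_\Lambda$, and $\Sigma_\Lambda\Sigma_f$ has distinct eigenvalues.\\
(ii) $(\Lambda'W\Sigma W\Lambda/N)^{-1/2}\psi_t\to^d\cN(0,I_r)$.
\end{assum}

These conditions are contained in BL's Assumptions 3.2, 3.3, 3.4(iv) and 3.5 and their row-sum bound on $W$. Write $\Sigma_\Lambda^{1/2}\Sigma_f\Sigma_\Lambda^{1/2}=\Gamma V\Gamma'$, with $\Gamma$ orthogonal and $V$ diagonal and decreasing. Put $Q=V^{1/2}\Gamma'\Sigma_\Lambda^{-1/2}$. As usual, the signs of the columns of $\hF$ are matched to those of $\Gamma$.

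\subsection{Asymptotic expansions}

Let $\rho_T=N^{-1}+N^{-1/4}T^{-1/2}$.

\begin{thm}\label{general}
Suppose that Assumptions \ref{data} and \ref{weight} hold, $N=o(T^2)$ and $\|W_T-W\|=o_p(N^{-1/4})$. Then for each $t$ and $j$,
\begin{align}
\sqrt N(\hf_t-Hf_t)&=\hV^{-1}K\,N^{-1/2}\Lambda'W_Tu_t+o_p(1),\label{fexp}\\
\hlam_j-H'^{-1}\lambda_j&=T^{-1/2}H\eta_j+O_p\big(\rho_T+\|\Lambda'W_T\Sigma\iota_j\|/N\big).\label{lexp}
\end{align}
Under Assumption \ref{limit}(i) as well, $\hV\to^pV$, $K\to^pQ$ and $H\to^pQ'^{-1}$.
\end{thm}

So only two functions of the estimated weight remain to be studied, $\Lambda'W_Tu_t$ and $\Lambda'W_T\Sigma\iota_j$.

\section{Efficient Estimation Under Conditional Sparsity}

\subsection{Conditional sparsity}

From now on $W=\Sigma^{-1}$. Let $R$ be the matrix $YY'/T$ with its $r$ leading spectral components removed. Define
\[
\omega_T=\sqrt{\frac{\log N}{T}}+\frac1{\sqrt N},\qquad \tau_{ij}=C\omega_T\sqrt{R_{ii}R_{jj}}.
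\]
The estimator of Fan et al.\ (2013) has $\hSig_{ii}=R_{ii}$ and $\hSig_{ij}=s_{ij}(R_{ij})$ for $i\ne j$. Here $s_{ij}=s_{ji}$ is any rule such that, for constants $a>0$ and $b>1$,
\begin{equation}\label{rule}
s_{ij}(z)=0\ \text{ if }|z|<\tau_{ij},\qquad |s_{ij}(z)-z|\le\tau_{ij},\qquad |s_{ij}(z)-z|\le a\tau_{ij}^2\ \text{ if }|z|>b\tau_{ij}.
\end{equation}
As in that paper, $C$ is a sufficiently large constant. We take $W_T=\hSig^{-1}$, which is positive definite w.p.a.1, and put $W_T=I_N$ if $\hSig$ is not positive definite. Let $m_N=\max_i\sum_j|\Sigma_{ij}|^q$, with $0^0=0$.

\begin{assum}\label{sparse}
(i) $\sqrt N\,m_N^2\omega_T^{2-2q}\to0$ for some $q\in[0,1/2)$.\\
(ii) The pairs $(i,j)$ can be partitioned into sets $\SL$ and $\SU$, where $\SU$ contains the diagonal and has $O(N)$ elements, so that
\[
\max_{\SL}|\Sigma_{ij}|=O(\omega_T),\qquad \omega_T=O\big(\min_{\SU}|\Sigma_{ij}|\big).
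\]
\end{assum}

We may take $\SU$ symmetric, by adding its transpose. Since $m_N\ge c$, part (i) implies $\sqrt N\omega_T^2\to0$, and in particular $N=o(T^2)$.

BL describe the two sets in (ii) as well separable. Their earlier paper (Bai and Liao 2012, Assumption 3.6) makes this precise as $\omega_T=o(\min_{\SU}|\Sigma_{ij}|)$. We need less, and for independent data we need no such condition.

\begin{assum}\label{sep}
At least one of the following holds.\\
(a) $|\Sigma_{ij}|\ge(b+1)C\omega_T\sqrt{\Sigma_{ii}\Sigma_{jj}}$ for all off-diagonal $(i,j)\in\SU$.\\
(b) The vectors $(f_t,u_t)$ are independent over $t$.
\end{assum}

\subsection{Weighted convergence}

\begin{prop}\label{wc}
Let Assumptions \ref{data}, \ref{weight} and \ref{sparse} hold with $W=\Sigma^{-1}$, and let $\Delta=W_T-W$.\\
(i) $\|\Delta\|=o_p(N^{-1/4})$, and $\Lambda'W_T\Sigma\iota_j=O_p(1)$ for each $j$.\\
(ii) Under Assumption \ref{sep} as well, $N^{-1/2}\Lambda'\Delta u_t=o_p(1)$ for each $t$.
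\end{prop}

\subsection{Limiting distributions}

Define $\Phi_j=\sum_{k=-\infty}^\infty E(f_0f_k'u_{j0}u_{jk})$ and $\Xi=(\Lambda'\Sigma^{-1}\Lambda/N)^{-1}$, and let
\[
\sigma_{it}^2=\lambda_i'\Xi\lambda_i/N+f_t'\Sigma_f^{-1}\Phi_i\Sigma_f^{-1}f_t/T .
\]

\begin{thm}[BL, Theorem 4.1]\label{main}
Let Assumptions \ref{data}--\ref{limit}, \ref{sparse} and \ref{sep} hold with $W=\Sigma^{-1}$.\\
(i) For each $t$, $\sqrt N(\hf_t-Hf_t)\to^d\cN(0,V^{-1})$.\\
(ii) If $T=o(N^2)$, then for each $j$, $\sqrt T(\hlam_j-H'^{-1}\lambda_j)\to^d\cN(0,Q'^{-1}\Phi_jQ^{-1})$.\\
(iii) Suppose that $\psi_t$ and $f_t$ converge jointly to independent limits, and that $\sigma_{it}>0$ almost surely. If $\lambda_i\neq0$ or $T=o(N^2)$, then
\[
(\hlam_i'\hf_t-\lambda_i'f_t)/\sigma_{it}\to^d\cN(0,1).
\]
\end{thm}

\begin{remark}
Three groups of BL's hypotheses have been dropped: their Assumption 3.4(i)--(iii), all of their Assumption 4.2, and the condition $\sum_{\SL}|\Sigma_{ij}|=O(1)$. The range of $N$, $T$ and $m_N$, the class of thresholding rules, and the tail and mixing conditions are as general as theirs, subject to the next remark.
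\end{remark}

\begin{remark}
Three conditions have been made explicit. The first is $T=o(N^2)$ for the loadings, which BL impose in their general Theorem 3.1 but do not repeat in Theorem 4.1. The second is the joint convergence in (iii), which is automatic if $u_t$ is independent of $f_t$. The third is the size of the separation under serial dependence, Assumption \ref{sep}(a). The next section shows that the statement is false if any one of the three is omitted.
\end{remark}

\section{Examples}

In all three examples $r=1$ and $\lambda_i=1$ for every $i$. We write $\zeta_1,\zeta_2$ for independent standard normal variables.

\begin{exm}[Long samples]
Let all $f_t$ and $u_{it}$ be independent standard normal. Fix a large $N$ and let $T\to\infty$. Then $R\to I_N-\Lambda\Lambda'/N$ and $\hSig\to(1-1/N)I_N$. Consequently $\hlam_j\to(1+1/N)^{1/2}$, while $H^{-1}\to(1+1/N)^{3/2}$. The difference is about $-1/N$, so the conclusion of part (ii) fails if $T$ grows fast enough with $N$.
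\end{exm}

\begin{exm}[Dependent factors and errors]
Let $N=T$, let the $u_{it}$ be independent standard normal, and let $f_t=\varepsilon_t(N-1)^{-1/2}\sum_{k\ge2}u_{kt}$ with independent random signs $\varepsilon_t$. The factor is uncorrelated with the errors, and BL's assumptions hold. By \eqref{common} below, the ratio in part (iii) for $i=1$ converges in law to $(\zeta_1+|\zeta_1|\zeta_2)/(1+\zeta_1^2)^{1/2}$. This limit has variance $E[2\zeta_1^2/(1+\zeta_1^2)]$, which is less than one by Jensen's inequality.
\end{exm}

\begin{exm}[Entries near the threshold]\label{near}
Let $N\asymp T^{3/2}$ be even and let $\theta=2C\omega_T$. Let all $f_s$ and $\varepsilon_{ks}$ be independent random signs, and put
\[
u_{2k-1,s}=\varepsilon_{ks},\qquad u_{2k,s}=\varepsilon_{ks}(\theta+\varepsilon_{k,s-1}-\varepsilon_{k,s+1}).
\]
Use the rule $s_{ij}(z)=z1\{|z|>\tau_{ij}\}-\tau_{ij}1\{\tau_{ij}<z\le\min(\theta,2\tau_{ij})\}$, which satisfies \eqref{rule}. All displayed assumptions of BL's Proposition 4.1 hold, with their tail bound read as a condition on large values. Yet $N^{-1/2}\Lambda'\Delta u_1$ has exact order $\sqrt N\omega_T\to\infty$, so by \eqref{fexp} the conclusion of part (i) fails. The proof is in Appendix C.
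\end{exm}

\section{Conclusion}

The limit theory of efficient WPC follows from one eigenvector identity, a bound on $\|U\|$, and a moment inequality involving three dates. No high-level condition on the weighted error is required. For independent data, the weighted convergence \eqref{weighted} holds for every estimator that ignores the order of the observations and has operator norm error $o_p(N^{-1/4})$.

\appendix
\section{Proofs for Section 3}

We use three standard results for stationary sequences that mix at the rate in Assumption \ref{data}(iv).

\emph{Covariance inequality} (Davydov 1968). If $x$ depends on dates up to $s$ and $y$ on dates from $s+k$ on, then
\begin{equation}\label{dav}
|\cov(x,y)|\le c\,\alpha(k)^{1/3}|x|_3|y|_3 .
\end{equation}
Summing over lags, any centered function $x_s$ of $(f_s,u_s)$ satisfies
\begin{equation}\label{var}
\Big|T^{-1}\sum_{s=1}^Tx_s\Big|_2\le cT^{-1/2}|x_1|_3 .
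\end{equation}

\emph{Bernstein inequality} (Merlev\`ede et al.\ 2011, Theorem 1, for strongly mixing sequences). Let $x_s$ be centered, with a tail bound of the form in Assumption \ref{data}(iii). There are $c,\gamma>0$, depending only on the tail and mixing constants, such that for $T,y\ge4$,
\begin{equation}\label{bern}
P\Big(\Big|\sum_{s=1}^Tx_s\Big|>y\Big)\le Te^{-cy^\gamma}+2e^{-cy^2/T}.
\end{equation}

\emph{Central limit theorem} (Ibragimov 1962). If a centered sequence $x_s$ has a fixed law and finite third moments, then $T^{-1/2}\sum_{s\le T}x_s\to^d\cN(0,\sum_kEx_0x_k')$.

\medskip
Throughout this appendix, Assumptions \ref{data} and \ref{weight} hold and $N=o(T^2)$. Put
\[
S=UU'/T,\qquad B=UF/T,\qquad e_t=Wu_t .
\]
Since $\|W\|_1=O(1)$, the entries of $e_t$, like those of $u_t$ and $f_t$, have bounded moments of every order.

\subsection{Three lemmas}

\begin{lem}\label{moments}
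(i) $F'F/T=\Sigma_f+O_p(T^{-1/2})$. Each of $B$, $(S-\Sigma)\iota_j$, $\Lambda'WB$ and $\Lambda'W(S-\Sigma)\iota_j$ is $O_p(\sqrt{N/T})$.\\
(ii) $\|U\|^2=O_p(T\sqrt N)$.
\end{lem}

\begin{proof}
Part (i) is \eqref{var} applied to each entry. For the last two matrices, use $\Lambda'Wu_s=\sqrt N\psi_s$ and the fact that $\psi_sf_s'$ and $\psi_su_{js}$ have bounded third moments.

For (ii), \eqref{dav} gives $|Eu_s'Wu_t|\le cN\alpha(|s-t|)^{1/3}$, so $\|EU'WU\|=O(N)$. By Assumption \ref{weight}, $\|U'WU-EU'WU\|_F=O_p(T\sqrt N)$. Finally, $\|U\|^2\le c\|U'WU\|$ and $N=o(T\sqrt N)$.
\end{proof}

\begin{lem}\label{three}
Let $x_s\in\mathbb R^N$ be a centered function of $(f_s,u_s)$, the same for all $s$. Put $\bar x=T^{-1}\sum_sx_s$ and $w_j=|x_{js}|_6$. Then for every $t$,
\[
E(\bar x'e_t)^2\le\frac cT\sum_jw_j^2+\frac c{T^2}\Big(\sum_jw_j\Big)^2 .
\]
\end{lem}

\begin{proof}
With $\Theta=Ee_te_t'=W\Sigma W$,
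\[
E(\bar x'e_t)^2=E\bar x'\Theta\bar x+\frac1{T^2}\sum_{j,k}\sum_{s,s'}E\big[x_{js}\,x_{ks'}\,(e_{jt}e_{kt}-\Theta_{jk})\big].
\]
The first term is at most $c\sum_jw_j^2/T$ by \eqref{var}. Each summand in the second is the mean of a product of three centered variables, dated $s$, $s'$ and $t$. Let $h=\max(|s-t|,|s'-t|)$. Either the earliest or the latest date is at distance at least $h/2$ from the other two. By \eqref{dav}, the summand is therefore at most $c\,\alpha(\lceil h/2\rceil)^{1/3}w_jw_k$ in absolute value. At most $8h+1$ pairs $(s,s')$ have a given $h$, and $\sum_h(8h+1)\alpha(\lceil h/2\rceil)^{1/3}=O(1)$.
\end{proof}

\begin{lem}\label{spectral}
Let $A$ be $I_N$, or a symmetric random matrix with $\|A-W\|=o_p(N^{-1/4})$. Define $\hF,\hLam,\hV,K,H$ as in Section \ref{wpc} with weight $A$, and put $Z=\hF-FH'$ and $G=U\hF/T$. Then
\begin{equation}\label{ident}
\hLam=\Lambda K'+G,\qquad G=BH'+UZ/T,\qquad Z\hV=(U'A\Lambda K'+Y'AG)/N .
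\end{equation}
W.p.a.1, the norms of $\hV$, $\hV^{-1}$, $K$, $H$, $H^{-1}$ and $\hLam/\sqrt N$ are bounded by a constant. Moreover,
\begin{equation}\label{rates}
U'A\Lambda=O_p(\sqrt{NT}),\qquad Z=O_p(\sqrt{T/N}),\qquad UZ/T=O_p(N^{-1/4}),
\end{equation}
and $H'H=\Sigma_f^{-1}+O_p(N^{-1/2}+T^{-1/2})$.
\end{lem}

\begin{proof}
The first two identities follow from the definitions. The third follows by substituting the first into the eigenvector equation $\hF\hV=Y'A\hLam/N$.

By Lemma \ref{moments}(ii) and Weyl's inequality, the singular values of $A^{1/2}Y/\sqrt{NT}$ are within $o_p(1)$ of those of $A^{1/2}\Lambda F'/\sqrt{NT}$. This bounds $\hV$ and $\hV^{-1}$. It also bounds $\hLam/\sqrt N$, because $\hLam'A\hLam/N=\hV$. Since $\|K\|\le\|F\|/\sqrt T$, the matrices $K$ and $H$ are bounded too.

For $A_0=I_N$ or $W$ we have $E\|U'A_0\Lambda\|_F^2=O(NT)$. Also $\|U\|\|A-W\|\|\Lambda\|=o_p(\sqrt{NT})$ when $A$ is the random matrix. This gives the first rate. Hence
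\[
Y'AG=F(\Lambda'AU)\hF/T+U'AU\hF/T=O_p(\sqrt{NT}).
\]
The second rate now follows from \eqref{ident}, and the third from Lemma \ref{moments}(ii). Finally,
\begin{equation}\label{norm}
I_r=\hF'\hF/T=KH'+\hF'Z/T=H(F'F/T)H'+O_p(N^{-1/2}).
\end{equation}
This bounds $H^{-1}$ and gives the last claim.
\end{proof}

\subsection{Proof of Theorem \ref{general}}

Apply Lemma \ref{spectral} with $A=W_T$, and let $\Delta=W_T-W$.

\emph{Factors.} Row $t$ of the last identity in \eqref{ident} reads
\[
N\hV(\hf_t-Hf_t)=K\Lambda'W_Tu_t+G'W_TY_t .
\]
So it suffices to show that $G'W_TY_t=o_p(\sqrt N)$. We have $W_TG=WBH'+o_p(1)$, because $\|\Delta\|\|B\|=o_p(N^{1/4}T^{-1/2})$ and $UZ/T=o_p(1)$. As $Y_t=O_p(\sqrt N)$, only
\[
B'WY_t=B'W\Lambda f_t+B'e_t
\]
remains. The first term is $O_p(\sqrt{N/T})$ by Lemma \ref{moments}. The second is $O_p(\sqrt{N/T}+N/T)$ by Lemma \ref{three} with $x_s=u_sf_{ks}$, $k\le r$. Both are $o_p(\sqrt N)$, which proves \eqref{fexp}.

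\emph{Loadings.} By \eqref{ident} and \eqref{norm},
\[
\hlam_j-H'^{-1}\lambda_j=T^{-1/2}H\eta_j+Z'U'\iota_j/T-\big(HF'Z/T+Z'Z/T\big)H'^{-1}\lambda_j ,
\]
and $Z'Z/T=O_p(1/N)$. We must therefore bound $Z'z/T$ for $z=F$ and $z=U'\iota_j$. By \eqref{ident},
\begin{equation}\label{zz}
N\hV Z'z/T=K\Lambda'W_T(Uz/T)+G'W_T\Lambda(F'z/T)+G'W_T(Uz/T).
\end{equation}
Here $F'z/T=O_p(1)$, and $Uz/T$ is $B$ or $S\iota_j$. Note that $N\rho_T=1+N^{3/4}T^{-1/2}$.

The matrices $B$, $G$ and $S\iota_j$ are $O_p(1+\sqrt{N/T})$. So the last term of \eqref{zz} is $O_p(1+N/T)=O_p(N\rho_T)$. Splitting $W_T=W+\Delta$ and using Lemma \ref{moments}(i) shows that $\Lambda'W_TB$ and $\Lambda'W_T(S-\Sigma)\iota_j$ are $O_p(N\rho_T)$. By \eqref{rates}, so is
\[
\Lambda'W_TG=\Lambda'W_TBH'+(\Lambda'W_TU)Z/T .
\]
Thus \eqref{zz} is $O_p(N\rho_T+\|\Lambda'W_T\Sigma\iota_j\|)$, which proves \eqref{lexp}.

\emph{Limits.} Since $G=o_p(\sqrt N)$, we have $\hV=\hLam'W_T\hLam/N=K\Sigma_\Lambda K'+o_p(1)$. By \eqref{norm}, $K=H'^{-1}+o_p(1)$ and $K'K\to^p\Sigma_f$. So $\widehat\Gamma=\Sigma_\Lambda^{1/2}K'\hV^{-1/2}$ satisfies
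\[
\widehat\Gamma'\widehat\Gamma\to^pI_r,\qquad \widehat\Gamma\hV\widehat\Gamma'\to^p\Gamma V\Gamma'.
\]
The entries of $V$ are distinct, so $\hV\to^pV$ and, with our choice of signs, $\widehat\Gamma\to^p\Gamma$. The limits of $K$ and $H$ follow. \qed

\section{Proofs for Section 4}

Let $[A]_U$ and $[A]_L$ be the matrices that keep the entries of $A$ in $\SU$ and $\SL$, respectively, and are zero elsewhere. Let $n_j$ count the elements of $\SU$ in row $j$, and put $n_*=\max_jn_j$. By the definition of $m_N$ and Assumption \ref{sparse},
\begin{equation}\label{count}
n_*\omega_T+\|[\Sigma]_L\|_1\le c\,m_N\omega_T^{1-q}=o(N^{-1/4}).
\end{equation}
Since $\omega_T\ge N^{-1/2}$, this gives $n_*=o(N^{1/4})$. Also $\sum_jn_j=O(N)$.

\subsection{The residual covariance}

\begin{lem}\label{resid}
W.p.a.1, $\max_{i,j}|R_{ij}-\Sigma_{ij}|\le c\,\omega_T$. Moreover, $\|[R-S]_U\|_F=o_p(1)$.
\end{lem}

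\begin{proof}
Use Lemma \ref{spectral} and its notation with $A=I_N$. Put $M=I_T-\hF\hF'/T$ and $L=UMF/T=B-GK$. Then $R=YMY'/T$, so
\begin{equation}\label{RS}
R-S=\Lambda(F'MF/T)\Lambda'+\Lambda L'+L\Lambda'-GG'.
\end{equation}
Since $MF=-MZH'^{-1}$, we have
\begin{equation}\label{Lrate}
F'MF/T=O_p(1/N),\qquad L=O_p(N^{-1/4}).
\end{equation}

Apply \eqref{bern} with $y$ a large multiple of $\sqrt{T\log N}$, and take a union bound using $N\le T^2$. W.p.a.1, every entry of $S-\Sigma$ and of $B$ is then at most $c\,\omega_T$ in absolute value. On this event the vectors
\[
YU'\iota_j/T=\Lambda B'\iota_j+\Sigma\iota_j+(S-\Sigma)\iota_j
\]
all have norm at most $c\sqrt N\omega_T$. The eigenvector equation gives $G'\iota_j=\hV^{-1}\hLam'(YU'\iota_j/T)/N$. Hence, w.p.a.1, all rows of $G$ and of $L=B-GK$ have norm at most $c\,\omega_T$. The first claim now follows from \eqref{RS}. For the second, \eqref{RS} and \eqref{Lrate} give
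\[
\|[R-S]_U\|_F=O_p\big(N^{-1/2}+\sqrt{n_*}\,N^{-1/4}+\sqrt N\omega_T^2\big)=o_p(1).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{wc}}

\emph{Part (i).} By Lemma \ref{resid}, $\tau_{ij}=(1+o_p(1))C\omega_T\sqrt{\Sigma_{ii}\Sigma_{jj}}$ uniformly in $i,j$. For $C$ large, w.p.a.1 we therefore have $|R_{ij}-\Sigma_{ij}|\le\tau_{ij}/2$ for all pairs, and $|\Sigma_{ij}|<\tau_{ij}/2$ on $\SL$. On this event $\hSig$ vanishes on $\SL$, and $D=\hSig-\Sigma$ has entries at most $c\,\omega_T$ on $\SU$. By \eqref{count},
\[
\|D\|\le\|D\|_1=o_p(N^{-1/4}),
\]
and hence $\|\Delta\|=o_p(N^{-1/4})$. Next, $W_T\Sigma=I_N-WD-\Delta D$, and $W\Lambda$ has bounded entries. So
\[
\|\Lambda'W_T\Sigma\iota_j-\lambda_j\|\le c\|D\|_1+c\sqrt N\|\Delta\|\|D\|=o_p(1).
\]

\emph{Part (ii) under Assumption \ref{sep}(b).} Let $y_s=\|N^{-1/2}\Lambda'\Delta u_s\|^2$. The matrix $\Delta$ is a function of $YY'$, so the $y_s$ are identically distributed. By concavity, \eqref{average} and bounded convergence,
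\[
E\min(y_t,1)=E\,\frac1T\sum_s\min(y_s,1)\le E\min\Big(\frac1T\sum_sy_s,\,1\Big)\to0 .
\]

\emph{Part (ii) under Assumption \ref{sep}(a).} We have $\Delta=-WDW+WDW_TDW$. The second term contributes $O_p(\sqrt N\|D\|^2)=o_p(1)$. So it suffices to show that $\xi'De_t=o_p(\sqrt N)$ for each column $\xi$ of $W\Lambda$. W.p.a.1,
\begin{equation}\label{split}
D=[S-\Sigma]_U+J-[\Sigma]_L,\qquad J=[R-S]_U+[\hSig-R]_U .
\end{equation}
We treat the three terms in turn.

For the first, apply Lemma \ref{three} to $x_s=[u_su_s'-\Sigma]_U\,\xi$, for which $w_j\le cn_j$. This gives
\[
E\big(\xi'[S-\Sigma]_Ue_t\big)^2=O(n_*N/T+N^2/T^2)=o(N).
\]

For the second, Assumption \ref{sep}(a) implies that, w.p.a.1, $|R_{ij}|>b\tau_{ij}$ for all off-diagonal $(i,j)\in\SU$. Thus $\|[\hSig-R]_U\|_F=O_p(\sqrt N\omega_T^2)$ by \eqref{rule}. With Lemma \ref{resid}, $\|J\|_F=o_p(1)$, and by the Cauchy--Schwarz inequality
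\[
|\xi'Je_t|\le c\|J\|_F\Big(\sum_jn_je_{jt}^2\Big)^{1/2}=o_p(\sqrt N).
\]

The third term is deterministic, so $E(\xi'[\Sigma]_Le_t)^2\le cN\|[\Sigma]_L\|^2=o(N)$ by \eqref{count}. \qed

\subsection{Proof of Theorem \ref{main}}

Theorem \ref{general} and Proposition \ref{wc} give
\[
\sqrt N(\hf_t-Hf_t)=\hV^{-1}K\psi_t+o_p(1),\qquad
\hlam_j-H'^{-1}\lambda_j=T^{-1/2}H\eta_j+O_p(\rho_T).
\]
Part (i) follows because $\psi_t\to^d\cN(0,\Sigma_\Lambda)$ and $V^{-1}Q\Sigma_\Lambda Q'V^{-1}=V^{-1}$. Part (ii) follows because $\eta_j\to^d\cN(0,\Phi_j)$, and $\sqrt T\rho_T\to0$ when $T=o(N^2)$.

For (iii), let $\Pi$ be the orthogonal projection onto the range of $\Phi_i$. By \eqref{dav}, $E\eta_i\eta_i'=\Phi_i+O(1/T)$, so $(I_r-\Pi)\eta_i=O_p(T^{-1/2})$. Multiply the two expansions. Use $H^{-1}\hV^{-1}K=\Xi+o_p(1)$, the last claim of Lemma \ref{spectral}, and $(NT)^{-1/2}+T^{-1}=O(\rho_T)$. The result is
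\begin{equation}\label{common}
\hlam_i'\hf_t-\lambda_i'f_t=\frac{\lambda_i'(\Xi\psi_t+o_p(1))}{\sqrt N}+\frac{f_t'\Sigma_f^{-1}\Pi\eta_i}{\sqrt T}+O_p(\rho_T).
\end{equation}
The remainders are $o_p(\sigma_{it})$. Indeed, $\rho_T=o(N^{-1/2})$ covers the case $\lambda_i\ne0$, and $\rho_T=o(T^{-1/2})$ covers the case $\lambda_i=0$.

Next, $\eta_i$ is asymptotically independent of $(\psi_t,f_t)$. To see this, delete from $\eta_i$ the terms with $|s-t|\le T^{1/4}$, which changes it by $o_p(1)$. By two applications of \eqref{dav}, the joint characteristic function of the earlier terms, of $(\psi_t,f_t)$, and of the later terms factorizes up to $o(1)$. Let $\Phi_i^+$ be the Moore--Penrose inverse. It follows that
\[
z_T=\begin{pmatrix}\Xi^{1/2}\psi_t\\(\Phi_i^+)^{1/2}\eta_i\end{pmatrix}
\]
converges, jointly with $f_t$, to a vector $z\sim\cN(0,\mathrm{diag}(I_r,\Pi))$ independent of the factor.

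By \eqref{common}, the ratio in (iii) equals $v_T(f_t)'z_T+o_p(1)$, where
\[
v_T(f_t)=\frac1{\sigma_{it}}\begin{pmatrix}N^{-1/2}\Xi^{1/2}\lambda_i\\T^{-1/2}\Phi_i^{1/2}\Sigma_f^{-1}f_t\end{pmatrix}
\]
is a unit vector in the range of $\mathrm{diag}(I_r,\Pi)$. Take any subsequence along which $N/T$ converges in $[0,\infty]$. There $v_T$ converges pointwise to a measurable function $v$ with the same properties. Because the law of $f_t$ is fixed, Lusin's theorem extends the joint convergence to $(v(f_t),z_T)$. Given the factor, the limit $v(f_t)'z$ is standard normal. Every subsequence has a further subsequence of this kind, which proves (iii). \qed

\section{Proof for Example \ref{near}}

The matrix $\Sigma$ is block diagonal, with blocks $\left(\begin{smallmatrix}1&\theta\\\theta&2+\theta^2\end{smallmatrix}\right)$. The pairs of error series are bounded, 2-dependent in time, and independent of each other and of the factor. Let $\SU$ consist of the blocks, and take $q=0$, so that $m_N=2$. Assumptions \ref{data}--\ref{limit} and \ref{sparse} hold, and BL's Assumption 3.4 follows by computing moments. Parts (i) and (iii) of their Assumption 4.2 follow from Lemma \ref{three}. Parts (ii) and (iv) follow from $\max_j|\Lambda'(S-\Sigma)\iota_j|_2=O(\sqrt{N/T})$.

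Write $R_k$ and $\tau_k$ for the entries indexed by $(2k-1,2k)$. Uniformly in $k$, $\tau_k=(\sqrt2+o_p(1))C\omega_T$, so $\tau_k<\theta<2\tau_k$ w.p.a.1. The corresponding entry of $S$ telescopes, and \eqref{RS} gives
\[
T(R_k-\theta)=\varepsilon_{k0}+\varepsilon_{k1}-\varepsilon_{kT}-\varepsilon_{k,T+1}-\eta_{2k-1}\eta_{2k}+\delta_k,\qquad \frac1N\sum_k|\delta_k|=o_p(1).
\]
The bound on $\delta_k$ uses \eqref{Lrate}, $TN^{-3/4}\to0$, $G=BH'+O_p(N^{-1/4})$ and $H^2\to^p1$. In particular, $\hSig_{2k-1,2k}-R_k=-\tau_k1\{R_k\le\theta\}$ for all but $o_p(N)$ values of $k$.

In the analysis of \eqref{split}, separation was used only to bound $[\hSig-R]_U$. Keeping that term, and noting that the blocks of $W$ equal $\mathrm{diag}(1,1/2)+O(\theta)$, we obtain
\[
N^{-1/2}\Lambda'\Delta u_1=\frac{C\omega_T}{\sqrt{2N}}\sum_{k\le N/2}1\{R_k\le\theta\}(u_{2k-1,1}+u_{2k,1})+o_p(\sqrt N\omega_T).
\]

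By the central limit theorem for 2-dependent arrays, $(\eta_{2k-1},\eta_{2k})\to^d(\zeta_1,\sqrt2\zeta_2)$. The limits are independent for two different blocks, and independent of the signs at dates $0,1,2,T,T+1$. Let $X$ be the sum of $\sqrt2\zeta_1\zeta_2$ and two independent random signs. Its distribution is continuous, so the $\delta_k$ do not affect the limit. By Chebyshev's inequality, the average of the $N/2$ summands converges in probability to
\[
E\big[1\{\varepsilon_0+\varepsilon_1\le X\}\,\varepsilon_1(1+\varepsilon_0-\varepsilon_2)\big]=-\tfrac12P(0\le X<2)<0,
\]
where $\varepsilon_0,\varepsilon_1,\varepsilon_2$ are independent signs, independent of $X$. Hence the weighted error has exact order $\sqrt N\omega_T$. \qed

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Bai, J. (2003). Inferential theory for factor models of large dimensions. \emph{Econometrica} 71, 135--171.
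\item Bai, J. and Liao, Y. (2012). Efficient estimation of approximate factor models via regularized maximum likelihood. arXiv:1209.5911.
\item Bai, J. and Liao, Y. (2013). Statistical inferences using large estimated covariances for panel data and factor models. arXiv:1307.2662.
\item Bai, J. and Liao, Y. (2017). Inferences in panel data with interactive effects using large covariance matrices. \emph{Journal of Econometrics} 200, 59--78.
\item Bai, J. and Ng, S. (2020). Simpler proofs for approximate factor models of large dimensions. arXiv:2008.00254.
\item Bickel, P. and Levina, E. (2008). Covariance regularization by thresholding. \emph{Annals of Statistics} 36, 2577--2604.
\item Breitung, J. and Tenhofen, J. (2011). GLS estimation of dynamic factor models. \emph{Journal of the American Statistical Association} 106, 1150--1166.
\item Choi, I. (2012). Efficient estimation of factor models. \emph{Econometric Theory} 28, 274--308.
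\item Davydov, Yu. A. (1968). Convergence of distributions generated by stationary stochastic processes. \emph{Theory of Probability and Its Applications} 13, 691--696.
\item Doukhan, P. and Louhichi, S. (1999). A new weak dependence condition and applications to moment inequalities. \emph{Stochastic Processes and Their Applications} 84, 313--342.
\item Fan, J., Liao, Y. and Mincheva, M. (2013). Large covariance estimation by thresholding principal orthogonal complements. \emph{Journal of the Royal Statistical Society B} 75, 603--680.
\item Ibragimov, I. A. (1962). Some limit theorems for stationary processes. \emph{Theory of Probability and Its Applications} 7, 349--382.
\item Liao, Y. (2016). A note on choosing the threshold for large covariance estimations in factor models. arXiv:1608.08318.
\item Merlev\`ede, F., Peligrad, M. and Rio, E. (2011). A Bernstein type inequality and moderate deviations for weakly dependent sequences. \emph{Probability Theory and Related Fields} 151, 435--474.
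\item Stock, J. and Watson, M. (2002). Forecasting using principal components from a large number of predictors. \emph{Journal of the American Statistical Association} 97, 1167--1179.
\end{list}

\end{document}
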